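\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Strichartz estimates and half-spaces]{Global Strichartz Estimates
and Free Waves in Half-Spaces: On a Theorem of N. Burq}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.~Burq's theorem that local in time Strichartz
estimates are global for nontrapping, compactly supported perturbations of
the wave equation in dimension $d\geq2$. Far from the perturbation, Duhamel's
formula in the space variables writes the solution as a superposition of
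free waves restricted to half-spaces, plus an elliptic remainder. The
homogeneous estimates there follow from Minkowski's inequality, in every
dimension and up to the endpoint.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\geq2$, let $\Theta\subset\R^d$ be a compact obstacle with $C^3$
boundary, and let $g$ be a $C^2$ metric on the closure of
$\Omega=\R^d\setminus\Theta$. We suppose that $\Theta$ and the support of
$g_{ij}-\delta_{ij}$ lie in the open ball $B(0,R_0)$, and we fix $R>R_0$.
Throughout, $(g,\Theta)$ is \emph{nontrapping}, and $\Theta\neq\emptyset$ if
$d=2$. We study the problem
\begin{equation}\label{wave}
(\partial_t^2-\Delta_g)u=F,\qquad u|_{\partial\Omega}=0,\qquad
(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{equation}
Let $P=-\Delta_g$ with Dirichlet conditions and $A=\sqrt P$. The space
$\dot H^\gamma_D$ has norm $\|A^\gamma\cdot\|_{L^2}$, and
$\cH^\gamma=\dot H^\gamma_D\times\dot H^{\gamma-1}_D$. We write
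$\Omega_\varrho=\Omega\cap B(0,\varrho)$, and $L^pL^q$ for $L^p(\R_t;L^q_x)$.

H.~Smith and C.~Sogge~\cite{SS} proved, for odd $d$, that the Strichartz
estimates for~\eqref{wave} are global as soon as they hold for a unit time.
Even dimensions were taken up independently by N.~Burq~\cite{Bu03} and
J.~Metcalfe~\cite{Me}. The hypothesis and the statement are as follows.

\begin{definition}[\cite{SS}]
The exponents $1\leq r,s\leq2\leq p,q\leq\infty$ and $\gamma$ are
\emph{admissible} when they have these two properties.
\begin{itemize}
\item If $u_0,u_1,F$ vanish for $|x|>R$, the solution of~\eqref{wave} obeys
\begin{multline}\label{loc}
\|u\|_{L^p([0,1];L^q)}+\|(u,\partial_tu)\|_{L^\infty([0,1];\cH^\gamma)}\\
\lesssim\|(u_0,u_1)\|_{\cH^\gamma}+\|F\|_{L^r([0,1];L^s)}.
\end{multline}
\item Solutions of the Euclidean equation $\Box u=F$ on $\R^{1+d}$, where
$\Box=\partial_t^2-\Delta$, obey
\begin{equation}\label{mink}
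\|u\|_{L^pL^q}\lesssim\|u_0\|_{\dot H^\gamma}+\|u_1\|_{\dot H^{\gamma-1}}
+\|F\|_{L^rL^s}.
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{Bu03}}]\label{main}
If $p,q,r,s,\gamma$ are admissible, $p>2$ and $\gamma<d/2$, then every
solution of~\eqref{wave} satisfies
\[
\|u\|_{L^p(\R;L^q(\Omega))}\lesssim
\|(u_0,u_1)\|_{\cH^\gamma}+\|F\|_{L^r(\R;L^s(\Omega))}.
\]
\end{theorem}

We shall deduce this from a homogeneous statement in which $p=2$ is allowed.

\begin{theorem}\label{hom}
Let $2\leq p,q\leq\infty$ and $\gamma=\frac d2-\frac dq-\frac1p\in[0,1]$.
Assume that
\begin{equation}\tag{L}\label{L}
\|u\|_{L^p([0,1];L^q(\Omega_R))}\lesssim\|(u_0,u_1)\|_{\cH^\gamma}
\end{equation}
for solutions of~\eqref{wave} with $F=0$ and data supported in $B(0,R)$, and
that
\begin{equation}\tag{M}\label{M}
\|e^{it|D|}h\|_{L^pL^q}\lesssim\|h\|_{\dot H^\gamma(\R^d)}
\end{equation}
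whenever $\hat h$ has compact support in $\R^d\setminus\{0\}$. Then
$\|e^{\pm itA}f\|_{L^pL^q}\lesssim\|f\|_{\dot H^\gamma_D}$.
\end{theorem}

As in the earlier proofs, we cut the solution off near the obstacle and obtain
a Euclidean equation $\Box w=G$, with $G\in L^2$ supported in
$\R\times B(0,R)$. Duhamel's formula in $t$ is awkward here, because $G$ is
not integrable in $t$. But $G$ \emph{is} integrable in each $x_j$. We
therefore use the $x_j$ as evolution variables, and Minkowski's inequality
does the rest.

\begin{remark}
The most streamlined earlier proof that we know is that of Hidano, Metcalfe,
Smith, Sogge and Zhou~\cite{HMSSZ}, which develops~\cite{Bu03}. Its
homogeneous part uses local energy estimates with a source term on a scale of
Sobolev spaces, the dual of the free local energy estimate, the
Christ--Kiselev lemma, and a reduction to compactly supported data. None of
these enters the proof of Theorem~\ref{hom}. In their place we have one
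explicit identity (Lemma~\ref{half}), whose remainder is estimated by the
Hausdorff--Young inequality.

The earlier scheme also does not reach all of Theorem~\ref{main}. It requires
$r<2$, and $\gamma=1/2$ when $d=2$; see~\cite{HMSSZ,SSW}. Smith, Sogge and
Wang~\cite{SSW} obtain other values of $\gamma$ in the plane by interpolation,
for norms suited to their problem. Metcalfe and Tataru~\cite{MT} reach the
endpoints for $d\geq3$ by means of a global parametrix. Below, $r=2$ costs
nothing. The plane costs one logarithm and, when $q=\infty$, one real
interpolation.
\end{remark}

\begin{remark}
The near/far splitting, the use of $L^2$ bounds in time, and the final passage
to $F\neq0$ come from~\cite{SS,Bu03}. Those papers also use~\eqref{loc} on a
ball containing the perturbation in its interior, which we have recorded by
taking $R>R_0$. Evolving in a space variable, with free solutions cut off
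along hyperplanes, is a known device for the Schr\"odinger equation; see
Ionescu and Kenig~\cite{IK} and Bejenaru, Ionescu, Kenig and
Tataru~\cite{BIKT}. Lemma~\ref{half} adapts it to waves.
\end{remark}

Section~\ref{s2} contains the $L^2$ bound near the obstacle, and
Section~\ref{s3} the proofs of Theorems~\ref{hom} and~\ref{main}.

\section{Square integrability in time near the obstacle}\label{s2}

Hardy's inequality if $d\geq3$, or Poincar\'e's if $d=2$, gives for each
$\varrho$
\begin{equation}\label{hardy}
\|v\|_{L^2(\Omega_\varrho)}\lesssim\|\nabla v\|_{L^2(\Omega)}
\approx\|v\|_{\dot H^1_D}.
\end{equation}
By duality and interpolation, multiplication by a function in
$C_0^\infty(\R^d)$ is therefore bounded on $\dot H^\sigma_D$ for
$|\sigma|\leq1$. Pairing $Pv$ with $\zeta^2v$, for a cutoff $\zeta$, gives
\begin{equation}\label{cacc}
\|v\|^2_{H^1(\Omega_\varrho)}\lesssim\|v\|_{L^2(\Omega_{2\varrho})}
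\bigl(\|v\|_{L^2(\Omega_{2\varrho})}+\|Pv\|_{L^2(\Omega_{2\varrho})}\bigr).
\end{equation}

Fix $R_0<R_1<R_2<R$. Take $\chi_0\in C_0^\infty(B(0,R_1))$ equal to $1$ on
$B(0,R_0)$, and $\chi_1\in C_0^\infty(B(0,R))$ equal to $1$ on $B(0,R_2)$.
Functions $(1-\chi_0)v$ are extended by zero to $\R^d$. For $0<\tau<1$ put
\[
\ell(\tau)=\begin{cases}\log(2/\tau)&\text{if }d=2,\\ 1&\text{if }d\geq3,
\end{cases}
\qquad\omega(\tau)=\frac{\tau^{(d-1)/2}}{\ell(\tau)},
\]
and for $\tau\geq1$ put $\omega(\tau)=1$. The letter $\lambda$ denotes an
element of $2^{\mathbb Z}$, on which constants never depend.

\begin{theorem}\label{decay}
Let $f=\one_{[\lambda,2\lambda)}(A)f$ and $u=e^{itA}f$. For $0\leq\gamma\leq1$,
\[
\|(\chi_1u,\chi_1\partial_tu)\|_{L^2(\R;\cH^\gamma)}\lesssim
(1+\lambda)^\gamma\,\omega(\lambda)\,\|f\|_{L^2}.
\]
\end{theorem}

The geometry enters only through the following classical bound, which is also
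the starting point of~\cite{Bu03}.

\begin{proposition}\label{res}
For each $\varrho$, uniformly in $\tau\geq0$ and small $\varepsilon>0$,
\[
\|\one_{\Omega_\varrho}(P-\tau^2-i\varepsilon)^{-1}\one_{\Omega_\varrho}
\|_{L^2\to L^2}\lesssim(1+\tau)^{-1}.
\]
\end{proposition}

\begin{remark}
For large $\tau$ see Lax and Phillips~\cite{LP}, Melrose and
Sj\"ostrand~\cite{MS}, Vainberg~\cite{Va} and Burq~\cite{Bu02}. For bounded
$\tau$ see~\cite{Va} and~\cite[Annexe B.2]{Bu98}. The regularity required of
$(g,\Theta)$ is discussed in~\cite[\S2]{Bu03}. The logarithmic gain in the
plane is a well-known phenomenon~\cite{Va,CD}; we derive the form we need.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{decay}]
Let $\varrho\geq R$, and let $\phi$ be supported in $\Omega_\varrho$ with
$\|\phi\|_{L^2}=1$. We claim that the spectral measure of $A$ associated with
$\phi$ has a density $\mu(\tau)\lesssim\omega(\tau)^2$.

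Put $v=(P-\tau^2-i\varepsilon)^{-1}\phi$. Proposition~\ref{res} gives
$\varepsilon\|v\|^2_{L^2}=|\operatorname{Im}\langle v,\phi\rangle|
\lesssim(1+\tau)^{-1}$. By Stone's formula the density exists and equals
\[
\mu(\tau)=\frac{2\tau}\pi\lim_{\varepsilon\to0}\varepsilon\|v\|^2_{L^2}
\quad\text{a.e.}
\]
This settles $\tau\geq1$. For $\tau<1$ and $\varepsilon\leq\tau^2$, the
function $w=(1-\chi_0)v$ solves
\[
(-\Delta-\tau^2-i\varepsilon)w=G:=(1-\chi_0)\phi+[\Delta,\chi_0]v
\quad\text{on }\R^d.
\]
Here $G$ is supported in $|x|\leq\varrho$, and $\|G\|_{L^2}\lesssim1$ by
Proposition~\ref{res} and~\eqref{cacc}. Thus $\hat G$ and $\nabla\hat G$ are
bounded, and we claim that
\begin{equation}\label{flux}
|\hat G(\xi)|\lesssim1/\ell(\tau)\qquad\text{for }|\xi|\leq2\tau.
\end{equation}
Only $d=2$ needs an argument. In that case $w$ is the convolution of $G$ with
\[
\tfrac i4H_0^{(1)}\bigl(\sqrt{\tau^2+i\varepsilon}\,|y|\bigr)
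=\tfrac1{2\pi}\ell(\tau)+O\bigl(1+\bigl|\log|y|\bigr|\bigr),
\]
where the expansion is valid for $|y|\leq\varrho$. Since $w(0)=0$, we get
$\ell(\tau)\hat G(0)=O(1)$, and~\eqref{flux} follows. Now Plancherel's theorem
and polar coordinates give
\[
\varepsilon\|w\|_{L^2}^2\approx
\int\frac{\varepsilon\,|\hat G(\xi)|^2}{(|\xi|^2-\tau^2)^2+\varepsilon^2}\,d\xi
\lesssim\frac{\tau^{d-2}}{\ell(\tau)^2}+\frac\varepsilon{\tau^4},
\]
the two terms coming from $|\xi|\leq2\tau$ and $|\xi|>2\tau$. As
$\varepsilon\|\chi_0v\|^2_{L^2}\to0$, the bound on $\mu$ is proved.

Kato's criterion (\cite{Ka}, \cite[Theorem XIII.25]{RS}) says that if $T$ is
bounded and $\|T\one_I(A)\|^2\leq M|I|$ for all intervals $I$, then
$\int\|Te^{itA}f\|^2dt\leq2\pi M\|f\|^2$. Applied to
$T=\one_{\Omega_\varrho}\one_{[\lambda,2\lambda)}(A)$, it gives the first of
the bounds
\begin{equation}\label{kato}
\begin{aligned}
\|u\|_{L^2(\R;L^2(\Omega_\varrho))}&\lesssim\omega(\lambda)\|f\|_{L^2},\\
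\|u\|_{L^2(\R;H^1(\Omega_R))}&\lesssim(1+\lambda)\,\omega(\lambda)\|f\|_{L^2}.
\end{aligned}
\end{equation}
The second follows from~\eqref{cacc} and the first, used for both $f$ and $Pf$.

Since $\partial_tu=e^{itA}iAf$, this proves the theorem for $\gamma=1$. For
$\gamma=0$, write $\partial_tu=(1+P)\tilde u$ with
$\tilde u=e^{itA}iA(1+P)^{-1}f$. Integration by parts and~\eqref{hardy} give
$\|\chi_1\partial_tu\|_{\dot H^{-1}_D}\lesssim\|\tilde u\|_{H^1(\Omega_R)}$,
and we apply~\eqref{kato} to $\tilde u$. The other values of $\gamma$ follow
from $\|U\|_{\cH^\gamma}\leq\|U\|_{\cH^0}^{1-\gamma}\|U\|_{\cH^1}^\gamma$ and
H\"older's inequality.
\end{proof}

\section{From half-spaces to the global estimates}\label{s3}

We say that a function of $t$, with values in a Banach space $X$, has
\emph{frequency $\lambda$} if its Fourier transform in $t$ is supported in
$[\lambda,2\lambda]$. For such a function and $2\leq p\leq\infty$, Bernstein's
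inequality reads
\begin{equation}\label{bern}
\|v\|_{L^p(\R;X)}\lesssim\lambda^{\frac12-\frac1p}\|v\|_{L^2(\R;X)}.
\end{equation}

\begin{lemma}\label{half}
Let $w\in L^\infty(\R;L^2(\R^d))$ have frequency $\lambda$. Suppose that
$G=\Box w$ belongs to $L^2(\R^{1+d})$ and vanishes for $|x|>R$. Then
\begin{equation}\label{rep}
w=e^{it|D|}h+\sum_{j=1}^d\int_{-R}^R\one_{\{x_j>y\}}\,e^{it|D|}h_{j,y}\,dy+b,
\end{equation}
where $h,h_{j,y}\in L^2(\R^d)$ have Fourier transforms supported in
$\lambda\leq|\xi|\leq2\lambda$, and
\begin{gather}
\int_{-R}^R\|h_{j,y}\|_{L^2}^2\,dy\lesssim
\lambda^{-2}\min(1,\lambda)^{d-1}\|G\|_{L^2}^2,\label{hjy}\\
|\hat b(\tau,\xi)|\lesssim\frac{|\hat G(\tau,\xi)|}{\lambda^2+|\xi|^2}.
\label{bhat}
\end{gather}
\end{lemma}

\begin{proof}
For each $j$, let $x'$ and $\xi'$ denote the variables other than $x_j$ and
$\xi_j$, and set
\[
\kappa=(\tau^2-|\xi'|^2)_+^{1/2},\qquad m_j=\kappa^2/\tau^2.
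\]
On the cone $|\xi|=\tau$ we have $m_j=\xi_j^2/|\xi|^2$, so $\sum m_j=1$ there.
Each $m_j$ is a bounded Lipschitz function of $\xi/\tau$. Consequently
\[
\hat b=\frac{1-\sum_jm_j}{|\xi|^2-\tau^2}\,\hat G
\]
satisfies~\eqref{bhat}, and $\Box b=G-\sum_jm_j(D)G$.

Next we solve $\Box a_j=m_j(D)G$. After Fourier transformation in $(t,x')$,
which we denote by a tilde, this is the ordinary differential equation
$-(\partial_j^2+\kappa^2)\tilde a_j=\kappa^2\tau^{-2}\tilde G$. One solution is
\[
\tilde a_j(\tau,x_j,\xi')=-\int_{-R}^R\one_{\{x_j>y\}}\,
\frac\kappa{\tau^2}\sin\bigl(\kappa(x_j-y)\bigr)\,\tilde G(\tau,y,\xi')\,dy.
\]
Split the sine into two exponentials and invert the Fourier transform,
substituting $\xi_j=\pm\kappa$. Then $\tau=|\xi|$ and
$d\tau=|\xi_j||\xi|^{-1}d\xi_j$, and we find that $a_j$ is the $j$th integral
in~\eqref{rep}, with
\[
\hat h_{j,y}(\xi)=\frac i2\,\frac{\xi_j|\xi_j|}{|\xi|^3}\,e^{-iy\xi_j}\,
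\tilde G(|\xi|,y,\xi').
\]
Undoing the substitution,
\[
\|\hat h_{j,y}\|^2_{L^2}=\frac12\iint\frac{\kappa^3}{\tau^5}\,|\tilde G|^2
\,d\tau\,d\xi'
\leq\lambda^{-2}\iint_{|\xi'|\leq2\lambda}|\tilde G(\tau,y,\xi')|^2
\,d\tau\,d\xi'.
\]
For $\lambda\geq1$, \eqref{hjy} follows by Plancherel's theorem. For
$\lambda<1$, use also
$\|\tilde G\|_{L^\infty_{\xi'}}\lesssim\|\tilde G\|_{L^2_{\xi'}}$, which holds
because $G$ vanishes for $|x'|>R$.

Finally, $w-\sum a_j-b$ lies in $L^\infty L^2$, has frequency $\lambda$ and
solves the free wave equation. It is therefore of the form $e^{it|D|}h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hom}]
We first note that
\begin{equation}\label{corner}
q=\infty\quad\Longrightarrow\quad d=2\ \text{ and }\ 2<p<\infty.
\end{equation}
Indeed, since $\gamma\leq1$, the only other possibilities for $(d,p)$ are
$(2,\infty)$, $(2,2)$ and $(3,2)$, and~\eqref{M} fails for each of them. In
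the first case $\dot H^1(\R^2)\not\subset L^\infty$. In the second, free waves
decay no faster than $|t|^{-1/2}$. The third is the false endpoint of
Klainerman and Machedon~\cite{KM}.

By time reversal and density, it is enough to treat $u=e^{itA}f$ when $f$ is a
finite sum of pieces $f_\lambda=\one_{[\lambda,2\lambda)}(A)f$. Put
$u_\lambda=e^{itA}f_\lambda$ and $c_\lambda=\lambda^\gamma\|f_\lambda\|_{L^2}$,
and normalize so that $\sum c_\lambda^2=1$. We must show that
$\|u\|_{L^pL^q}\lesssim1$.

\smallskip
\emph{The region $|x|\geq R_1$.} Here $u=\sum w_\lambda$ with
$w_\lambda=(1-\chi_0)u_\lambda$. By~\eqref{kato}, the source
$G_\lambda=\Box w_\lambda=[\Delta,\chi_0]u_\lambda$ satisfies
\begin{equation}\label{G}
\|G_\lambda\|_{L^2}\lesssim(1+\lambda)\,\omega(\lambda)\|f_\lambda\|_{L^2}.
\end{equation}
Apply Lemma~\ref{half} to $w_\lambda$, obtaining $h_\lambda$,
$h_{\lambda,j,y}$ and $b_\lambda$.

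We begin with the remainder. Put $\alpha=\frac d2-\frac dq\leq\frac32$ and
$K(\xi)=\|\hat G_\lambda(\cdot,\xi)\|_{L^2_\tau}$. Since $G_\lambda$ vanishes
for $|x|>R$, both $\|K\|_{L^2}$ and $\|K\|_{L^\infty}$ are
$\lesssim\|G_\lambda\|_{L^2}$. The inequalities of Hausdorff--Young and
Minkowski, with~\eqref{bhat}, give
\[
\|b_\lambda\|_{L^2L^q}\lesssim
\Bigl\|\frac K{\lambda^2+|\xi|^2}\Bigr\|_{L^{q'}}
\lesssim\|G_\lambda\|_{L^2}\times
\begin{cases}
\lambda^{\alpha-2}&\text{if }\lambda\geq1,\\
\lambda^{-2/q}&\text{if }\lambda<1,\ q<\infty,\\
\ell(\lambda)&\text{if }\lambda<1,\ q=\infty.
\end{cases}
\]
In the last step we used H\"older's inequality and $\|K\|_{L^2}$ where
$\max(\lambda,|\xi|)\geq1$. Elsewhere we used $\|K\|_{L^\infty}$ and
$|\xi|^{d-1}\leq|\xi|$. Inserting~\eqref{G} and~\eqref{bern}, we obtain for
all $2\leq m\leq\infty$
\begin{equation}\label{b}
\|b_\lambda\|_{L^mL^q}\lesssim\theta_\lambda\,
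\lambda^{\alpha-\frac1m}\|f_\lambda\|_{L^2}
=\theta_\lambda\,\lambda^{\frac1p-\frac1m}c_\lambda,
\end{equation}
where, in the same three cases, $\theta_\lambda$ equals $\lambda^{-1/2}$,
$\lambda^{(d-2)/q}/\ell(\lambda)$ and $1$. It follows that
\begin{equation}\label{bsum}
\Bigl\|\sum b_\lambda\Bigr\|_{L^pL^q}\lesssim1.
\end{equation}
For $q<\infty$, take $m=p$ and use $\sum\theta_\lambda^2<\infty$. For
$q=\infty$, the cases $m=2$ and $m=\infty$ of~\eqref{b} bound
$\sum\|b_\lambda(t)\|_{L^\infty}$ in the real interpolation space
$(L^2,L^\infty)_{1-2/p,\,2}=L^{p,2}\subset L^p$, by the $J$-method
\cite[Chapters 3 and 5]{BL}; here we use~\eqref{corner}.

We turn to the free waves. From~\eqref{hjy} and~\eqref{G},
\[
\int_{-R}^R\|h_{\lambda,j,y}\|_{L^2}^2\,dy\lesssim\|f_\lambda\|^2_{L^2}.
\]
The computation leading to~\eqref{b}, with $q$ replaced by $2$ and $m=\infty$,
gives $\|b_\lambda(0)\|_{L^2}\lesssim\|f_\lambda\|_{L^2}$. Setting $t=0$
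in~\eqref{rep}, we deduce $\|h_\lambda\|_{L^2}\lesssim\|f_\lambda\|_{L^2}$. By
orthogonality, $h=\sum_\lambda h_\lambda$ and
$h_{j,y}=\sum_\lambda h_{\lambda,j,y}$ therefore satisfy
\[
\|h\|^2_{\dot H^\gamma}+\int_{-R}^R\|h_{j,y}\|_{\dot H^\gamma}^2\,dy\lesssim1.
\]
Now sum~\eqref{rep} over $\lambda$ and discard the factors $\one_{\{x_j>y\}}$.
Minkowski's inequality, \eqref{M} and~\eqref{bsum} yield
\[
\Bigl\|\sum w_\lambda\Bigr\|_{L^pL^q}\lesssim\|h\|_{\dot H^\gamma}
+\sum_j\int_{-R}^R\|h_{j,y}\|_{\dot H^\gamma}\,dy+1\lesssim1.
\]

\smallskip
\emph{The region $|x|<R_1$.} Let $U=(\chi_1u,\chi_1\partial_tu)=\sum U_\lambda$
and $\delta=\min(1,R_2-R_1)$. By finite speed of propagation, $u$ agrees on
$[t_0,t_0+\delta]\times\Omega_{R_1}$ with the solution whose data at time $t_0$
are $U(t_0)$. So~\eqref{L} gives
\[
\|u\|_{L^p([t_0,t_0+\delta];L^q(\Omega_{R_1}))}\lesssim\|U(t_0)\|_{\cH^\gamma}.
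\]
Taking the $L^p$ norm in $t_0$, we are left with bounding $U$ in
$L^p(\R;\cH^\gamma)$.

The sum $\sum_{\lambda\geq1}U_\lambda$ is bounded in $L^2(\R;\cH^\gamma)$ by
Theorem~\ref{decay} and orthogonality in $t$. It is bounded in
$L^\infty(\R;\cH^\gamma)$ because the flow conserves the $\cH^\gamma$ norm.
Hence it is bounded in $L^p(\R;\cH^\gamma)$. For $\lambda<1$,
Theorem~\ref{decay} and~\eqref{bern} give
\[
\|U_\lambda\|_{L^p(\R;\cH^\gamma)}\lesssim
\frac{\lambda^{d/q}}{\ell(\lambda)}\,c_\lambda.
\]
The first factor is square summable over $\lambda<1$, since $q<\infty$ or
$d=2$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

To allow $F\neq0$ we follow~\cite{SS} and use the lemma of Christ and
Kiselev~\cite{CK}, in the form given in \cite[Lemma 3.1]{SS}.

\begin{theorem}[Christ--Kiselev]\label{CK}
Let $X,Y$ be Banach spaces, $1\leq r<p\leq\infty$, and let $\mathcal K(t,t')$
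be continuous with values in $\mathcal L(X,Y)$. If
$F\mapsto\int_0^\infty\mathcal K(t,t')F(t')\,dt'$ has norm at most $M$ from
$L^r(\R_+;X)$ to $L^p(\R_+;Y)$, then
$F\mapsto\int_0^t\mathcal K(t,t')F(t')\,dt'$ has norm at most $C_{p,r}M$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
We check that Theorem~\ref{hom} applies to both $(p,q,\gamma)$ and
$(r',s',1-\gamma)$. Let $B$ be a ball whose closure lies in $\{R_0<|x|<R\}$.

\smallskip
\emph{The exponents.} Rescaling~\eqref{mink} gives
\[
\gamma=\frac d2-\frac dq-\frac1p,\qquad
1-\gamma=\frac d2-\frac d{s'}-\frac1{r'}.
\]
The first triple satisfies~\eqref{L} and~\eqref{M} by hypothesis.
Testing~\eqref{M} on $e^{iNx_1}\phi(x)$, with $\hat\phi\in C_0^\infty$ and
$N\to\infty$, shows that $\gamma\geq0$. Next, test~\eqref{loc} on
$u=e^{iN(x_1-t)}\phi(t,x)$ with $\phi\in C_0^\infty((0,1)\times B)$. Then
$F=O(N)$, so $\|u(t)\|_{\dot H^\gamma_D}=O(N)$. If $\gamma>1$, interpolation
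with $L^2$ would give $\|\nabla u(t)\|_{L^2}=O(N^{1/\gamma})$, which is false.
Hence $0\leq\gamma\leq1$.

\smallskip
\emph{The second triple.} Take zero data and
$F\in C_0^\infty((0,1)\times\Omega_R)$. The energy term in~\eqref{loc} at
$t=1$ gives
\[
\Bigl\|\int_0^1e^{\pm itA}F(t)\,dt\Bigr\|_{\dot H^{\gamma-1}_D}
\lesssim\|F\|_{L^rL^s}.
\]
By duality, \eqref{L} holds for $(r',s',1-\gamma)$.

We deduce~\eqref{M} by scaling. For $\phi\in C_0^\infty(B)$ and $|\sigma|\leq1$
we have $\|\phi\|_{\dot H^\sigma_D}\lesssim\|\phi\|_{H^\sigma(\R^d)}$. Indeed,
multiplication by a cutoff in $C_0^\infty(\{R_0<|x|<R\})$ maps $H^\sigma(\R^d)$
to $\dot H^\sigma_D$: this is clear for $\sigma=1$, is dual to~\eqref{hardy}
for $\sigma=-1$, and follows by interpolation in between. Now let $v$ be a free
wave with data $v_0,v_1\in C_0^\infty(\R^d)$, and let $x_0$ be the centre of
$B$. For a fixed small $\delta>0$ and all large $N$, the function
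$v(Nt,N(x-x_0))$ is supported in $B$ for $0\leq t\leq\delta$. It therefore
solves~\eqref{wave} during that time, and~\eqref{L} becomes
\[
\|v\|_{L^{r'}([0,N\delta];L^{s'})}\lesssim
\|(N^{-2}-\Delta)^{\frac{1-\gamma}2}v_0\|_{L^2}
+\|(N^{-2}-\Delta)^{-\frac\gamma2}v_1\|_{L^2}.
\]
Let $N\to\infty$ and translate in time. Since $\gamma<d/2$, the space
$C_0^\infty$ is contained and dense in $\dot H^{-\gamma}$, and~\eqref{M}
follows for $(r',s',1-\gamma)$.

\smallskip
\emph{Conclusion.} Theorem~\ref{hom} for the first triple controls the
contribution of $(u_0,u_1)$. For the second triple it gives, by duality,
\[
\Bigl\|\int e^{\pm it'A}F(t')\,dt'\Bigr\|_{\dot H^{\gamma-1}_D}
\lesssim\|F\|_{L^rL^s}.
\]
Let $\psi\in C_0^\infty(0,\infty)$ with $0\leq\psi\leq1$, and put
$\mathcal K(t,t')=\psi(A)^2A^{-1}\sin((t-t')A)$. By Theorem~\ref{hom} and
Bernstein's inequality, $\psi(A)$ maps $L^2$ into $L^q\cap L^{s'}$, so
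$\mathcal K$ is continuous with values in $\mathcal L(L^s,L^q)$. Composing the
last estimate with Theorem~\ref{hom} for the first triple shows that the
operator with kernel $\mathcal K$ maps $L^rL^s$ to $L^pL^q$, uniformly in
$\psi$. As $r\leq2<p$, Theorem~\ref{CK} applies. For
$F\in C_0^\infty(\R\times\Omega)$, let $\psi\to1$ and use Fatou's lemma to get
\[
\Bigl\|\int_0^t\frac{\sin((t-t')A)}A\,F(t')\,dt'\Bigr\|_{L^p(\R_+;L^q)}
\lesssim\|F\|_{L^rL^s}.
\]
Negative times are treated in the same way, and such $F$ are dense in $L^rL^s$.
\end{proof}

\begin{remark}
The hypothesis $p>2$ was used only in the form $p>r$. The proof thus also
covers the case $r<p=2$, and with it the whole of \cite[Theorem 1.1]{SS}.
\end{remark}

\end{document}
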